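\documentclass[10pt,reqno]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{Sharp bounds for the equilibrium density\\ of anisotropic exponential interaction energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a symmetric positive definite matrix $D$, the interaction energy with kernel
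$e^{x^\top Dy}$ on the sphere $\Sph$ has a unique minimizer, which was recently shown to
have a smooth positive density. We determine the size of this density at every point, for
every $D$ and in every dimension. It is governed by a distance in the ellipsoid
$D\mathbb B^d$ that involves the first Dirichlet eigenvalue. The error in the logarithm of
the density is at most an absolute constant times $d\log(2\kappa)$, where $\kappa$ is the
condition number of $D$. In particular, we express the minimum of the density through an
elliptic integral. The order of the error is optimal in both $d$ and $\kappa$, and no
algebraic prefactor removes it. The main step is a two-sided bound, with the same exponent
on both sides, for the Dirichlet heat kernel of an arbitrary ellipsoid.
\end{abstract}

\section{Introduction}

Mean-field models of transformers treat tokens as interacting particles on the unit sphere
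\citep{geshkovski2025,burger2025}. In the repulsive regime, self-attention decreases an
interaction energy, and the minimizer of this energy describes how the tokens spread out at
equilibrium. An anisotropic interaction favors some directions over others. It is natural
to ask by how much.

The energy in question is defined on probability measures on $\Sph$, $d\ge2$, by
\begin{equation}\label{eq:energy}
\cE_D(\mu)=\frac12\iint e^{x^\top Dy}\,\mu(\dd x)\,\mu(\dd y),
\end{equation}
where $D$ is symmetric with eigenvalues $\lambda_1\ge\dots\ge\lambda_d>0$. It has a unique
minimizer $\mu_D$, which \citet{burger2025} conjectured to have full support.
\citet{kachaiev2026} proved this. They identified $\mu_D$ with the exit law of a killed
Brownian motion from the ellipsoid $\Omega=D\mathbb B^d$, and deduced that it has a smooth
density $\rho_D\ge c_D>0$ with respect to the uniform probability measure $\sigma$. Their
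argument uses Hopf's lemma and compactness, and gives no information on the size of $\rho_D$
or of $c_D$.

Heat kernel bounds with the exact Gaussian exponent are known for balls
\citep{malecki2020} and for convex $C^{1,1}$ domains \citep{serafin2022}. Their constants
depend on the dimension and the domain, and this dependence is what we need to find. In
domains with one long direction, decay is described by the Dirichlet eigenvalue of the
cross-section. This idea underlies Carleman's upper bound for harmonic measure
\citep[see][]{haliste1965}, the work of \citet{grieser1998} on planar convex domains, and the
logarithmic asymptotics of \citet{lifshits2002} and \citet{banuelos2005} for
parabola-shaped regions. Our action functional is of the type used by Lifshits and Shi. Here,
however, the semi-axes may lie on up to $d$ different scales, there is no preferred
cross-section, and the estimates are non-asymptotic.

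\paragraph{Main contributions and structure of the paper.}
Let $\Lambda$ be the first Dirichlet eigenvalue of $-\Delta$ in $\Omega$, and let $S(x)$ be
the distance from $0$ to $x$ in the metric
\begin{equation}\label{eq:metric}
\Bigl(1+\frac{\Lambda}{1-|D^{-1}x|^2}\Bigr)^{1/2}\,|\dd x| ,
\end{equation}
a distance of the kind introduced by \citet{agmon1982}. Put $\kappa=\lambda_1/\lambda_d$. All
implied constants in the following list are absolute.
\begin{itemize}
\item We estimate the Dirichlet heat kernel of $\Omega$, started at the center, for all times
and all endpoints (Section~\ref{sec:heat}).
\item We prove that, for all $d$, $D$ and $y\in\Sph$,
\[
\log\frac{\rho_D(y)}{\pi_D(y)}=|Dy|-S(Dy)+O\Bigl(d\log\frac{2|Dy|}{\lambda_d}\Bigr),
\]
where $\pi_D$ is an explicit probability density (Theorem~\ref{thm:main}).
\item We deduce the size of the best positivity constant (Corollary~\ref{cor:min}):
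\[
\log\min\rho_D=\lambda_d-\lambda_1\int_0^{\pi/2}\!\sqrt{\Lambda+\cos^2\theta}\,\dd\theta
+\frac12\sum_{i=1}^d\log\Bigl(1+\frac{\lambda_i-\lambda_d}{d}\Bigr)+O(d\log2\kappa).
\]
\item We show that the error in Theorem~\ref{thm:main} has the optimal order, and that no
algebraic prefactor turns the theorem into an estimate up to constant factors
(Section~\ref{sec:optimal}).
\end{itemize}
Section~\ref{sec:var} contains the preliminary material.

\paragraph{Notation.}
After a rotation we assume $D=\diag(\lambda_1,\dots,\lambda_d)$. We set $\ell=\lambda_d$,
$A=D^{-2}$ and
\[
q(x)=x^\top Ax,\qquad Q=1-q,\qquad \Phi=-\log Q,\qquad V=\Lambda/Q .
\]
Thus $\Omega=\{Q>0\}$, and $V=+\infty$ on $\partial\Omega$. The functions $\Phi$ and $V$ are
convex, and
\[
\nabla\Phi=2Ax/Q,\qquad \nabla^2\Phi=2A/Q+\nabla\Phi\,\nabla\Phi^\top,\qquad
\nabla V=V\nabla\Phi .
\]
We write $\phi$ for the positive eigenfunction belonging to $\Lambda$, $H_t(x,x')$ for the
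Dirichlet heat kernel of $\Delta$ in $\Omega$, and $\gamma_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$.
Brownian motion has generator $\Delta$. The outward unit normal on $\partial\Omega$ is $n$ and
the surface measure is $\cH$. The Euclidean norm is $|\cdot|$ and the $L^2$ norm is
$\|\cdot\|$. Inequalities between vectors hold coordinatewise. Unless stated otherwise, $C$
and the constants in $O(\cdot)$ are absolute and may change from line to line.

\section{Properties of the variational problems}\label{sec:var}

We first recall the description of $\mu_D$ and compare it with an explicit measure. We then
study the distance $S$ and the associated problem of least action.

Let $G=\int_0^\infty e^{-t}H_t(0,\cdot)\dd t$ and $\Gamma=\int_0^\infty e^{-t}\gamma_t\dd t$
be the Green functions of $1-\Delta$ with pole $0$ in $\Omega$ and in $\bbR^d$. On
$\partial\Omega$ put $P=-\partial_nG$ and $P_0=-\partial_n\Gamma$, and let $M$ and $M_0$ be
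their integrals.

\begin{proposition}[Exit representation {\citep[Section~3]{kachaiev2026}}]\label{prop:exit}
The minimizer $\mu_D$ of \eqref{eq:energy} is the image of $M^{-1}P\dd\cH$ under $D^{-1}$.
\end{proposition}

\paragraph{A reference density.}
The classical formula for $\Gamma$ gives, for $z\in\partial\Omega$ and $r=|z|$,
\begin{equation}\label{eq:P0}
P_0(z)=\frac{z\cdot n}{|\Sph|}\,\frac{e^{-r}j(r)}{r^d},\qquad
j(r)=\frac1{(d-1)!}\int_0^\infty e^{-u}\bigl(u(u+2r)\bigr)^{(d-1)/2}\dd u .
\end{equation}
Here $z\cdot n=1/|Az|\in[\ell,r]$. The function $j$ is nondecreasing and $r^{-(d-1)/2}j(r)$ is
nonincreasing. From $u^2\le u(u+2r)\le(u+r)^2$ we get
\begin{equation}\label{eq:j}
1\le j(r)\le\sum_{k<d}r^k/k!\le e^d(1+r/d)^d .
\end{equation}
The map $D^{-1}$ sends $(z\cdot n)\dd\cH$ to a multiple of $\sigma$. It therefore sends
$M_0^{-1}P_0\dd\cH$ to $\pi_D\dd\sigma$, where $\pi_D$ is the probability density
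\[
\pi_D(y)\propto|Dy|^{-d}e^{-|Dy|}j(|Dy|)\propto|Dy|^{-d/2}K_{d/2}(|Dy|)
\]
and $K_{d/2}$ is the modified Bessel function of the second kind.

\begin{proposition}[Comparison with a half-space]\label{prop:half}
For $y\in\Sph$ and $z=Dy$,
\[
\frac{P(z)}{2P_0(z)}\le\frac{\rho_D(y)}{\pi_D(y)}\le\frac{P(z)}{P_0(z)}\le2 .
\]
\end{proposition}

\begin{proof}
By the reflection principle, the half-space that supports $\Omega$ at $z$ has Poisson kernel
$2P_0(z)$ at $z$. Hence $P\le2P_0$ and $M\le 2M_0$. Also
$M=1-\int_\Omega G\ge1-\int_\Omega\Gamma=M_0$. Finally, $\rho_D/\pi_D=(M_0/M)P/P_0$ by
Proposition~\ref{prop:exit}.
\end{proof}

\paragraph{The eigenvalue and the distance.}
For $J\subset\{1,\dots,d\}$, let $x_J$ be the projection of $x$ onto the coordinates in $J$.
Let $\Lambda_J$ be the first Dirichlet eigenvalue of the section $\Omega_J$ of $\Omega$ by the
corresponding subspace, with $\Lambda_\emptyset=0$. Put
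$E=\int_0^{\pi/2}(\Lambda+\cos^2\theta)^{1/2}\dd\theta\le\frac\pi2\sqrt{1+\Lambda}$.

\begin{proposition}[Elementary bounds]\label{prop:elem}
For every $J$ and every $f\in H^1_0(\Omega)$,
\begin{equation}\label{eq:slice}
\|\nabla f\|^2\ge\Lambda_{J^c}\int\frac{f^2}{Q(x_J)}\dd x,\qquad
0\le\sqrt\Lambda-\sqrt{\Lambda_{J^c}}\le\frac\pi2\sum_{i\in J}\frac1{\lambda_i}.
\end{equation}
In particular $\pi/(2\ell)\le\sqrt\Lambda\le2d/\ell$. Moreover
$\sqrt{1+\Lambda}\,|x|\le S(x)\le E|x|$ on $\overline\Omega$, and
$S(\lambda_ie_i)=\lambda_iE$.
\end{proposition}

\begin{proof}
The slice of $\Omega$ on which $x_J$ is fixed is a copy of $\sqrt{Q(x_J)}\,\Omega_{J^c}$. This
gives the first inequality, and $\Lambda\ge\Lambda_{J^c}$ follows. For $i\notin I$, the set
$\Omega_{I\cup\{i\}}$ contains $(\cos\theta)\Omega_I\times(\sin\theta)(-\lambda_i,\lambda_i)$.
Optimizing in $\theta$ yields
$\sqrt{\Lambda_{I\cup\{i\}}}\le\sqrt{\Lambda_I}+\pi/(2\lambda_i)$, and we iterate. The lower
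bound on $S$ follows from $V\ge\Lambda$, and the upper bound from the straight segment. The
segment is optimal on an axis, since projection onto the axis decreases both $V$ and length.
\end{proof}

\paragraph{Paths of least action.}
For $z_*\in\Omega$ and $T>0$, define
\[
\cA_T(z_*)=\inf\Bigl\{\int_0^T\bigl(\tfrac14|\dot z|^2+V(z)\bigr)\dd t:\
z\in H^1([0,T];\overline\Omega),\ z(0)=0,\ z(T)=z_*\Bigr\}.
\]
Since $\frac14|\dot z|^2+1+V\ge|\dot z|\sqrt{1+V}$, we have $T+\cA_T\ge S$. We will also use
\begin{equation}\label{eq:barrier}
\nabla\Phi(m)\cdot(x-m)\le1,\qquad m,x\in\Omega,
\end{equation}
which follows from $2Am\cdot x\le q(m)+1$.

\begin{proposition}[Minimizing paths]\label{prop:path}
Let $z_*\ge0$. The infimum is attained by a smooth path in $\Omega$ with
\[
\ddot z=2\nabla V(z),\qquad\text{that is,}\qquad
\ddot z_i=4\omega_i^2z_i,\quad \omega_i=\frac{\sqrt\Lambda}{\lambda_iQ(z)} .
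\]
All coordinates of $z$, $\dot z$ and $\ddot z$ are nonnegative and nondecreasing. With
$\tau=T-t$, and all functions evaluated at $z(t)$,
\begin{equation}\label{eq:apriori}
V|\nabla\Phi|^2\le\tau^{-2},\qquad \nabla\Phi\cdot\dot z\le\tau^{-1},\qquad
\dot z^\top\nabla^2\Phi\,\dot z\le2\tau^{-2}.
\end{equation}
\end{proposition}

\begin{proof}
Replace $q\mapsto\Lambda/(1-q)$ by its tangent line for $q\ge q(z_*)$. The new potential is
defined on $\bbR^d$ and is at most $V$ on $\overline\Omega$. Its action has a minimizer, which
satisfies $\ddot z_i=c_i(t)z_i$ with $c_i>0$ and $z_i(0)=0$. So each $z_i$ is nonnegative and
nondecreasing, and $q(z(t))\le q(z_*)$. The path therefore also minimizes the original action.
The $\omega_i$ are nondecreasing, which gives the remaining monotonicity.

By Taylor's formula, $z_*\ge z+h$ with $h=\tau\dot z+\tau^2\nabla V(z)\ge0$. Hence $q(z+h)<1$,
that is, $\nabla\Phi\cdot h+q(h)/Q<1$. It follows that
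\[
\tau\,\nabla\Phi\cdot\dot z+\tau^2V|\nabla\Phi|^2+\tau^2q(\dot z)/Q<1 .
\]
All three terms are nonnegative, and \eqref{eq:apriori} follows.
\end{proof}

\section{Properties of the heat kernel}\label{sec:heat}

Informally, a Brownian path that passes through $x$ has to keep its short coordinates inside a
slice of $\Omega$. This slice is a central section scaled by about $\sqrt{Q(x)}$, so survival
costs about $V(x)$ per unit of time. Which coordinates count as short changes along the path.
The following theorem shows that $V$ nevertheless gives the right cost.

\begin{theorem}[Heat kernel of an ellipsoid]\label{thm:heat}
For all $d\ge2$, $D\succ0$, $T>0$ and $z_*\in\Omega$, with $Q_*=Q(z_*)$,
\[
-Cd\log\Bigl(2+\frac{dT}{\ell^2Q_*^2}\Bigr)\le
\log\bigl((4\pi T)^{d/2}H_T(0,z_*)\bigr)+\cA_T(z_*)
\le Cd\log\Bigl(2+\frac{\Lambda T}{dQ_*^2}\Bigr).
\]
\end{theorem}

For the upper bound we use exponential weights, as in \citet{davies1987}, but let them depend
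on time. For the lower bound we follow a logarithmic functional of the type used by
\citet{nash1958} along a moving family of test functions.

\paragraph{Tools and notation.}
We use three classical results.
\begin{itemize}
\item \citet{brascamp1976}: the functions $\phi$ and $H_t(0,\cdot)$ are log-concave. Being even,
they are nonincreasing along rays from $0$. If $e^{-W}$ is a probability density on a convex
set and $\nabla^2W\succeq\alpha I$, then the variance of a function $\psi$ under it is at most
$\alpha^{-1}\int|\nabla\psi|^2e^{-W}$.
\item \citet{anderson1955}: a centered Gaussian measure gives a symmetric convex set at least as
much mass as any translate of it. Hence a Brownian bridge from $0$ to $0$ is at least as
likely as a Brownian motion to lie in a given symmetric convex set of paths.
\item The logarithmic Sobolev inequality \citep{weissler1978}: if $f\ge0$ and $\|f\|=1$, then
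$\int f^2\log f\le\frac d4\log\bigl(\frac2{\pi ed}\|\nabla f\|^2\bigr)$.
\end{itemize}
Let $\Theta_t(x,x')=H_t(x,x')/\gamma_t(x'-x)\le1$ be the probability that the Brownian bridge
from $x$ to $x'$ stays in $\Omega$. Then
\begin{equation}\label{eq:short}
\Theta_t(x,x')\ge e^{-\Lambda t/\varepsilon^2}\qquad
\text{for }x,x'\in(1-\varepsilon)\overline\Omega .
\end{equation}
Indeed, it suffices that the bridge from $0$ to $0$ stays in $\varepsilon\Omega$. By Anderson's
inequality we may replace this bridge by a Brownian motion. Its survival probability is at
least $e^{-\Lambda t/\varepsilon^2}$, because $\phi$ is largest at $0$.

\subsection{A moving frame}

By symmetry we assume $z_*\ge0$. Let $z(t)$ be the path of Proposition~\ref{prop:path} and let
$p=\dot z/2$, so that $\dot p=\nabla V(z)$. Define
\begin{gather*}
F(t,x)=p(t)\cdot(x-z(t))+\int_0^t\bigl(|p|^2+V(z)\bigr),\\
u(t,x)=e^{F(t,x)}H_t(0,x),\qquad u^*(t,x)=e^{F(T,z_*)-F(t,x)}H_{T-t}(x,z_*).
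\end{gather*}
Since $F(T,z_*)=\cA_T(z_*)$, the semigroup property gives
\begin{equation}\label{eq:pair}
e^{\cA_T(z_*)}H_T(0,z_*)=\int_\Omega u(t,x)\,u^*(t,x)\dd x,\qquad 0<t<T .
\end{equation}
Let $L_t(x)=V(z(t))+\nabla V(z(t))\cdot(x-z(t))$ be the tangent plane of $V$ at $z(t)$. Then
$\partial_tF=L_t-|p|^2$, and so
\begin{equation}\label{eq:pde}
\partial_tu+\dot z\cdot\nabla u=\Delta u+L_tu\quad\text{in }\Omega,\qquad
u=0\quad\text{on }\partial\Omega .
\end{equation}

\begin{proposition}[The two ends of the path]\label{prop:ends}
If $0<t_0<T$ and $\Lambda t_0\le dQ_*^2$, then for $x\in\Omega$,
\begin{align*}
u(t_0,x)&=e^{O(d)}\,\gamma_{t_0}(x-z(t_0))\,\Theta_{t_0}(0,x),\\
u^*(T-t_0,x)&=e^{O(d)}\,\gamma_{t_0}(x-z(T-t_0))\,\Theta_{t_0}(x,z_*).
\end{align*}
\end{proposition}

\begin{proof}
Let $t'=t+t_0$ and $x,x'\in\Omega$. Put $v=x-z(t)$ and $v'=x'-z(t')$, and let $\bar p$ be the
mean of $p$ on $[t,t']$. Since $x'-x=2t_0\bar p+v'-v$,
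\begin{multline*}
F(t',x')-F(t,x)-\frac{|x'-x|^2}{4t_0}+\frac{|v'-v|^2}{4t_0}\\
=(p(t')-\bar p)\cdot v'-(p(t)-\bar p)\cdot v+\int_t^{t'}\bigl((p-\bar p)\cdot p+V(z)\bigr).
\end{multline*}
On $[t,t']$ we have $|p_i-\bar p_i|\le t_0\dot p_i(T)\le2d\,(Az_*)_i$. Also $q(v),q(v')\le4$,
$p\ge0$, $\int p\le z_*/2$ and $V(z)\le d/t_0$. So the right-hand side is at most $10d$ in
absolute value. Apply this with $(t,x)=(0,0)$ and with $(t',x')=(T,z_*)$.
\end{proof}

\subsection{The upper bound}

Put $\xi(t)=D\nabla V(z(t))$. Its coordinates $\xi_i=2\lambda_i\omega_i^2z_i$ are nonnegative
and nondecreasing, and $|\xi(T)|\le2\Lambda/Q_*^2$.

\begin{proposition}[Tangent planes]\label{prop:tangent}
For every $t$, every $J\subset\{1,\dots,d\}$ and every $f\in H^1_0(\Omega)$,
\[
\int L_tf^2-\|\nabla f\|^2\le\Bigl(|\xi_{J^c}|+2\pi\sum_{i\in J}\omega_i\Bigr)\|f\|^2 .
\]
\end{proposition}

\begin{proof}
Let $\alpha=\Lambda_{J^c}/\Lambda\in[0,1]$. By \eqref{eq:slice} and
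$1-\alpha\le2(1-\sqrt\alpha)$,
\[
\|\nabla f\|^2\ge\int\alpha V(x_J)f^2,\qquad (1-\alpha)V(z)\le\pi\sum_{i\in J}\omega_i .
\]
On $\Omega$ we have $L_t\le V$ by convexity, and $L_t\le2V(z)$ by \eqref{eq:barrier}. Therefore
\[
\alpha V(x_J)\ge\alpha L_t(x_J)\ge L_t(x_J)-2(1-\alpha)V(z).
\]
It remains to note that $|L_t(x)-L_t(x_J)|=|\xi_{J^c}\cdot D^{-1}x|\le|\xi_{J^c}|$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:heat}]
Set $K=2+\Lambda T/(dQ_*^2)$ and $t_0=T/K$. We apply Proposition~\ref{prop:tangent} with
\[
J(t)=\{i:\xi_i(t)\ge\sqrt d/T\}.
\]
Then $\int_0^T|\xi_{J(t)^c}|\dd t\le d$. For each $i$, the times at which $i\in J(t)$ form an
interval. We split it into at most $1+\log_2(1+T\xi_i(T)/\sqrt d)$ intervals $[t,t']$ with
$\xi_i(t')\le2\xi_i(t)$. On each of them $\omega_i(t')\le\sqrt2\,\omega_i(t)$ and
\[
2z_i(t)\ge z_i(t')\ge z_i(t)\bigl(1+2\omega_i(t)^2(t'-t)^2\bigr),
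\]
so that $\int_t^{t'}\omega_i\le1$. By concavity of the logarithm and
$\sum_i\xi_i\le\sqrt d\,|\xi|$,
\[
\int_0^T\sum_{i\in J(t)}\omega_i\dd t\le d+d\log_2\bigl(1+T|\xi(T)|/d\bigr)\le Cd\log K .
\]
Equation \eqref{eq:pde} gives
$\frac12\frac{\dd}{\dd t}\|u\|^2=\int L_tu^2-\|\nabla u\|^2$. Hence
$\|u(T-t_0)\|\le K^{Cd}\|u(t_0)\|$. By Proposition~\ref{prop:ends}, both $\|u(t_0)\|$ and
$\|u^*(T-t_0)\|$ are at most $e^{Cd}\|\gamma_{t_0}\|=e^{Cd}(8\pi t_0)^{-d/4}$. The
Cauchy--Schwarz inequality in \eqref{eq:pair} finishes the proof.
\end{proof}

\subsection{The lower bound}

For $0<t<T$, put $s=t(T-t)/T\le\tau$ and $a=\sqrt{ds}$. Note that $|\dot a|\le a/(2s)$ and
$a/s=\sqrt{d/s}$.

\begin{proposition}[Test functions]\label{prop:test}
There are functions $f=f_t\ge0$ on $\bbR^d$, locally Lipschitz in $(t,x)$, with $\|f\|=1$,
that vanish outside $\Omega\cap\{|x-z(t)|<2a\}$ and satisfy
\begin{gather}
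\|\nabla f\|^2\le V(z)+Cd/s,\qquad \int L_tf^2\ge V(z)-Cd/s,\label{eq:test1}\\
\Bigl|\int\psi\,\partial_t(f^2)-\int f^2\,\dot z\cdot\nabla\psi\Bigr|
\le C\sqrt{d/s}\;\|f\nabla\psi\|\qquad\text{for every Lipschitz }\psi .\label{eq:test2}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: moving the path away from the boundary.}
Let $m=m(t)$ minimize $\Phi(x)+|x-z(t)|^2/(2a^2)$ over $\Omega$. It is smooth in $t$, and
\[
w:=z-m=a^2\nabla\Phi(m).
\]
This equation reads $z_i=m_i\bigl(1+2a^2/(\lambda_i^2Q(m))\bigr)$, so $0\le m\le z$. Hence
$V(m)\le V(z)$ and $0\le\nabla\Phi(m)\le\nabla\Phi(z)$. As $\dot z\ge0$, the bounds
\eqref{eq:apriori} remain true when the functions are evaluated at $m$. By \eqref{eq:barrier},
$|w|^2=a^2\nabla\Phi(m)\cdot(z-m)\le a^2$.

Differentiating gives $\dot w=2(\dot a/a)w+a^2\nabla^2\Phi(m)(\dot z-\dot w)$. We take the scalar
product with $\dot w$ and obtain
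\[
|\dot w|^2\le\frac as|\dot w|+\frac{a^2}4\,\dot z^\top\nabla^2\Phi(m)\,\dot z
\le\frac as|\dot w|+\frac{a^2}{2s^2}.
\]
Put $\eta=\sqrt{Q(m)}$ and $k=w/(2a^2)=Am/\eta^2$. Since
$2\dot\eta/\eta=-\nabla\Phi(m)\cdot(\dot z-\dot w)$, we conclude that
\begin{equation}\label{eq:rates}
|\dot w|\le\frac{2a}s,\qquad \frac{|\dot\eta|}\eta\le\frac3{2s},\qquad
|k|\le\frac1{2a},\qquad |\dot k|\le\frac2{as}.
\end{equation}

\emph{Step 2: definition of $f$.}
Let $b=a/8$ and $\delta=b|k|\le1/16$. For $|\zeta|\le b$, write $h=k\cdot\zeta$ and
\[
\Psi(\zeta)=m+(1-h)\zeta .
\]
The differential $\Psi'=(1-h)I-\zeta k^\top$ differs from $I$ by at most $2\delta$ in operator
norm, so $\Psi$ is a diffeomorphism onto its image. Also $|\Psi(\zeta)-z|<2a$. If
$q(\zeta)<\eta^2$, then
\[
q(\Psi(\zeta))<1-\eta^2+2\eta^2h(1-h)+\eta^2(1-h)^2=1-\eta^2h^2\le1,
\]
so $\Psi(\zeta)\in\Omega$. Extend $\phi$ by zero and set
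\[
X=|\zeta|^2/b^2,\qquad \chi=(1-X)_+^d,\qquad g(\zeta)=c(t)\,\phi(\zeta/\eta)\,\chi(\zeta),
\]
where $c(t)$ is chosen so that $\|g\|=1$. Define $f$ by $f\circ\Psi=g/\sqrt{\det\Psi'}$, and
$f=0$ outside the image of $\Psi$. Thus $f^2$ is the image of the density $g^2$ under $\Psi$.

Since $\phi$ is nonincreasing along rays, Chebyshev's integral inequality and a beta integral give
\begin{equation}\label{eq:beta}
\int(1-X)^{-4}g^2\le\frac{\int(1-X)^{-4}\chi^2}{\int\chi^2}
=\prod_{i=0}^3\frac{5d/2-i}{2d-i}\le5 .
\end{equation}

\emph{Step 3: proof of \eqref{eq:test1}.}
By the eigenvalue equation and \eqref{eq:beta},
\[
\|\nabla g\|^2=\Lambda/\eta^2+\int|\nabla\log\chi|^2g^2\le V(m)+20d^2/b^2\le V(m)+Cd/s .
\]
We have $\det\Psi'=(1-h)^{d-1}(1-2h)$, and a change of variables gives
\[
\|\nabla f\|=\bigl\|(\Psi')^{-\top}\bigl(\nabla g-\tfrac12g\nabla\log\det\Psi'\bigr)\bigr\|
=\|\nabla g+Y+Z\|,
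\]
where $Y=h\nabla g+(\zeta\cdot\nabla g)k+\frac{d+1}2gk$ collects the terms linear in $k$, and
\[
\|Y\|\le C\delta\,(\|\nabla g\|+d/b),\qquad \|Z\|\le C\delta^2(\|\nabla g\|+d/b).
\]
The field $\nabla g$ is odd and $Y$ is even, so they are orthogonal. Hence
$\|\nabla f\|^2\le(1+C\delta^2)V(m)+Cd/s$. By \eqref{eq:apriori},
\[
\delta^2V(m)\le a^2V(z)|\nabla\Phi(z)|^2\le a^2/\tau^2\le d/s .
\]
This proves the first bound. Since $g$ is even, $\int(x-z)f^2=-w-\int h\zeta\,g^2$, and this
vector has length at most $2a^2|\nabla\Phi(z)|$. Therefore
$\int L_tf^2\ge V(z)-2a^2V(z)|\nabla\Phi(z)|^2\ge V(z)-2d/s$.

\emph{Step 4: proof of \eqref{eq:test2}.}
Substituting $\zeta=\eta v$, we see that $\int\psi f^2$ is the mean of $\psi(\Psi(\eta v))$ under
the probability density proportional to $\phi(v)^2\chi(\eta v)^2$. We differentiate in $t$ at
fixed $v$. By \eqref{eq:rates}, the velocity
\[
\partial_t[\Psi(\eta v)]=\dot z-\dot w-(\dot k\cdot\zeta)\zeta+(\dot\eta/\eta)\Psi'\zeta
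\]
differs from $\dot z$ by at most $Ca/s$. This contributes at most $C(a/s)\|f\nabla\psi\|$ to the
left-hand side of \eqref{eq:test2}. The change of the weight contributes the covariance, under
$g^2$, of $\psi\circ\Psi$ and
\[
\partial_t\log\chi(\eta v)^2=-4d\,\frac X{1-X}\,\frac{\dd}{\dd t}\log\frac\eta b,
\qquad\text{where}\quad\Bigl|\frac{\dd}{\dd t}\log\frac\eta b\Bigr|\le\frac2s .
\]
The density $g^2$ has convex support, on which $\nabla^2(-\log g^2)\succeq(4d/b^2)I$. By the
Brascamp--Lieb inequality, the variance of $\psi\circ\Psi$ is at most
$Cb^2d^{-1}\|f\nabla\psi\|^2$. By the same inequality and \eqref{eq:beta}, the variance of
$X/(1-X)$ is at most $5/d$. So the covariance is at most $C(b/s)\|f\nabla\psi\|$ in absolute
value.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:heat}]
Now set $K=2+64dT/(\ell^2Q_*^2)$ and $t_0=T/K$. Then $64dt_0\le\ell^2Q_*^2$, and
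$16\Lambda t_0\le dQ_*^2$ by Proposition~\ref{prop:elem}. Let $\psi=\log(u/f)$ and
$\mathcal F(t)=\int f^2\psi$. Since $\int(\partial_t+\dot z\cdot\nabla)(f^2)=0$, equation
\eqref{eq:pde} and an integration by parts give
\[
\int f^2(\partial_t+\dot z\cdot\nabla)\psi=\int f^2\Bigl(\frac{\Delta u}u+L_t\Bigr)
=\|f\nabla\psi\|^2-\|\nabla f\|^2+\int L_tf^2 .
\]
Together with Proposition~\ref{prop:test}, this yields
\[
\dot{\mathcal F}\ge\|f\nabla\psi\|^2-C\sqrt{d/s}\,\|f\nabla\psi\|-Cd/s\ge-Cd/s .
\]
To justify the computation, carry it out with $\log\frac{u+\varepsilon}{f+\varepsilon}$,
integrate over $[t_0,T-t_0]$ and let $\varepsilon\downarrow0$. Dominated convergence applies
because $u$ is smooth up to $\partial\Omega$ and $f/u$ is bounded, by Hopf's lemma. Since
$1/s=1/t+1/(T-t)$, we obtain
\begin{equation}\label{eq:F}
\mathcal F(T-t_0)\ge\mathcal F(t_0)-Cd\log K .
\end{equation}

At the times $t_0$ and $T-t_0$ we have $t_0/2\le s\le t_0$. The support of $f$ then lies within
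distance $2\sqrt{dt_0}\le\ell Q_*/4$ of $z(t)\in(1-Q_*/2)\overline\Omega$, and hence in
$(1-Q_*/4)\overline\Omega$. By \eqref{eq:short} and Proposition~\ref{prop:ends}, the functions
$u(t_0,\cdot)$ and $u^*(T-t_0,\cdot)$ are at least $e^{-Cd}t_0^{-d/2}$ on the respective
supports. Moreover $\|\nabla f\|^2\le Cd/t_0$ at both times, so the logarithmic Sobolev
inequality gives $\int f^2\log f\le Cd-\frac d4\log t_0$. Thus $\mathcal F(t_0)$ and the value of
$\int f^2\log(u^*/f)$ at time $T-t_0$ are both at least $-\frac d4\log t_0-Cd$. By Jensen's
inequality at time $T-t_0$ and \eqref{eq:F},
\[
\log\int uu^*\ge\mathcal F(T-t_0)+\int f^2\log\frac{u^*}f\ge-\frac d2\log T-Cd\log K .
\]
The claim follows from \eqref{eq:pair}.
\end{proof}

\section{Size of the minimizer}\label{sec:density}

We can now prove the main result.

\subsection{Pointwise bounds for the density}

\begin{theorem}[Size of the density]\label{thm:main}
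There is an absolute constant $C$ such that, for every $d\ge2$, every symmetric $D\succ0$ and
every $y\in\Sph$,
\[
\Bigl|\log\frac{\rho_D(y)}{\pi_D(y)}+S(Dy)-|Dy|\Bigr|\le Cd\log\frac{2|Dy|}{\lambda_d}.
\]
\end{theorem}

\begin{proof}
Let $z=Dy$, $r=|z|$, $R=r/\ell\ge1$ and $N=2R$. We write $X\approx Y$ if
$N^{-Cd}\le X/Y\le N^{Cd}$. Note that $e^{O(d)}\approx1$, and in particular $d\approx1$. By
Proposition~\ref{prop:half}, we must prove
\begin{equation}\label{eq:goal}
P(z)\approx P_0(z)\,e^{r-S(z)} .
\end{equation}

\emph{Step 1: the case $\ell\ge15dR$.}
We show that $e^{r-S(z)}\approx1$ and $P(z)\approx P_0(z)$. Let $\beta=2d/\ell\le1/R$, so that
$\Lambda\le\beta^2$ and $r\beta=2dR$. We use the straight segment and
$\sqrt{1+V}-1\le\min\{V,\sqrt V\}$. Since $\beta(1+\log\frac1\beta)$ increases on $(0,1]$,
\[
0\le S(z)-r\le r\int_0^1\min\Bigl\{\frac{\beta^2}v,\frac\beta{\sqrt v}\Bigr\}\dd v
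=2r\beta^2\Bigl(1+\log\frac1\beta\Bigr)\le4d(1+\log R).
\]

Next, let $\Pi x=x-(Az\cdot x)z$, $A'=A+r^{-2}\Pi^\top\Pi$ and
$\Omega'=\{x^\top A'x<1\}\subset\Omega$. Then $A'z=Az$, so $\partial\Omega'$ is tangent to
$\partial\Omega$ at $z$. On $\Omega'$ we have $|x|\le r|Az\cdot x|+|\Pi x|\le2r$. The operator
norm of $\Pi$ is at most $1+r|Az|\le2R$, so $A'\preceq\theta^{-1}I$ with $\theta=\ell^2/5$.

Write $\Gamma(x)=g(|x|^2)$. Then $4vg''(v)+2dg'(v)=g(v)$. By \eqref{eq:P0}, $-g'(r^2)$ is a
multiple of $r^{-d}e^{-r}j(r)$. As $r^{-d}j(r)$ decreases, we get
$2\sqrt v\,g''(v)\ge-g'(v)>0$. Put
\[
B=I-\theta A',\qquad v(x)=\theta+x^\top Bx=|x|^2+\theta(1-x^\top A'x).
\]
Since $0\preceq B\preceq I$, we have $v-|Bx|^2\ge\theta$. On $\Omega'$ we have $v\le9r^2$, and so
\[
(\Delta-1)\,g(v(x))=4(|Bx|^2-v)g''+2\theta\Tr(A')|g'|
\le2\theta|g'|\Bigl(\frac{5d}{\ell^2}-\frac1{3r}\Bigr)\le0 .
\]
The function $\Gamma-g\circ v$ vanishes on $\partial\Omega'$, so it is at most $G$ in $\Omega'$ by
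the maximum principle. Comparing normal derivatives at $z$ and using $|Az|\ge1/r$ gives
\[
P(z)\ge2\theta|g'(r^2)|\,|Az|=\theta|Az|^2P_0(z)\ge P_0(z)/(5R^2).
\]
Since also $P\le2P_0$, this proves \eqref{eq:goal} in the present case.

\emph{Step 2: the Green function when $\ell<15dR$.}
From now on $\ell\le8dN$ and $r\le CdN^2$. By \eqref{eq:P0} and \eqref{eq:j},
\begin{equation}\label{eq:P0size}
P_0(z)\approx d^{d/2}\ell^{1-d}e^{-r}.
\end{equation}
We claim that
\begin{equation}\label{eq:green}
G(x)\approx d^{d/2}\ell^{2-d}e^{-S(x)}\qquad\text{if }\ \ell/2\le|x|\le N\ell\ \text{ and }\
Q(x)\ge N^{-3}.
\end{equation}
For such $x$, Proposition~\ref{prop:elem} gives $S(x)\le CdN^2$. Let $\varepsilon=N^{-2}$.

The quantity $T+\cA_T(x)$ is at least $S(x)$, and at least $\Lambda T+\ell^2/(16T)$. A convex
combination of these bounds gives
\[
T+\cA_T(x)\ge S(x)-Cd+\varepsilon\Lambda T+\varepsilon\ell^2/(16T).
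\]
Uniformly in $T$,
\[
T^{-d/2}e^{-\varepsilon\ell^2/(16T)}\le\Bigl(\frac{8d}{\varepsilon\ell^2}\Bigr)^{d/2},\qquad
\Bigl(2+\frac{\Lambda T}{dQ(x)^2}\Bigr)^{Cd}e^{-\varepsilon\Lambda T/2}\le N^{C'd}.
\]
Also $\int_0^\infty e^{-\varepsilon\Lambda T/2}\dd T\le\ell^2/\varepsilon$. Integrating the upper
bound of Theorem~\ref{thm:heat} against $e^{-T}$ proves the upper bound in \eqref{eq:green}.

For the lower bound, choose a curve from $0$ to $x$ whose length in the metric \eqref{eq:metric}
is at most $\min\{S(x)+1,\,2\sqrt{1+\Lambda}\,|x|\}$. Its Euclidean length is at most $2N\ell$.
Traverse it with speed $2\sqrt{1+V+\alpha^2}$, where $\alpha=d/(N\ell)$, and let $T$ be the time
taken. Then
\[
T\le N^2\ell^2/d,\qquad
T+\cA_T(x)\le\int\sqrt{1+V+\alpha^2}\,|\dd x|\le S(x)+1+2d .
\]
Since $\cA_T(x)\ge\ell^2/(16T)$, we also have $T\ge\ell^2/(CdN^2)$. For
$T\le T'\le(1+\varepsilon)T$, slowing down the path shows that
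\[
T'+\cA_{T'}(x)\le(1+\varepsilon)(T+\cA_T(x))\le S(x)+Cd .
\]
Integrating the lower bound of Theorem~\ref{thm:heat} against $e^{-T'}$ over this range
completes the proof of \eqref{eq:green}.

\emph{Step 3: passage to the boundary.}
Let $\varrho=\varepsilon\ell\le\ell/4$, and let $x\in\overline\Omega$ with $|x-z|\le2\varrho$.
Consider the broken line through $x$, $(1-\varepsilon)x$, $(1-\varepsilon)z$ and $z$. Its length
in the metric \eqref{eq:metric} is at most
\[
2N\ell\bigl(\varepsilon+2\sqrt{\Lambda\varepsilon}\bigr)
+2\varrho\bigl(1+\sqrt{\Lambda/\varepsilon}\bigr)\le Cd .
\]
So $S(x)$ and $S((1-\varepsilon)x)$ both equal $S(z)+O(d)$. Put
$G_*=d^{d/2}\ell^{2-d}e^{-S(z)}$.

On $\Omega\cap\{|x-z|\le\varrho\}$ we have $G(x)\le G((1-\varepsilon)x)\le N^{Cd}G_*$, by radial
monotonicity and \eqref{eq:green}. With $h=(z-x)\cdot n(z)\in[0,\varrho]$, the function
\[
\varrho^{-2}\bigl(|x-z|^2+d\,h(\varrho-h)\bigr)
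\]
is harmonic and nonnegative on this set. It vanishes at $z$ and is at least $1$ where
$|x-z|=\varrho$. Since $G$ is subharmonic there, the maximum principle gives
$P(z)\le(d/\varrho)N^{Cd}G_*$.

Conversely, write $x=z-\varrho n(z)+v$. Since $\varrho\le\ell^2|Az|$,
\[
q(x)\le1+2Az\cdot(x-z)+\frac{|Az|}\varrho|x-z|^2=1-\frac{|Az|}\varrho(\varrho^2-|v|^2).
\]
So the ball $|v|<\varrho$ lies in $\Omega$, and $Q\ge\frac34\varrho/r\ge N^{-3}$ on the sphere
$|v|=\varrho/2$. By \eqref{eq:green}, $G\ge N^{-Cd}G_*$ on that sphere. On the annulus
$\varrho/2\le|v|\le\varrho$, the function $e^{-\alpha|v|^2/\varrho^2}-e^{-\alpha}$ is a
subsolution for $\Delta-1$ as soon as $\alpha^2\ge2d\alpha+\varrho^2$. Since $\varrho\le4d$, we
can take $\alpha=6d$. Comparison gives $P(z)\ge\varrho^{-1}N^{-Cd}G_*$.

Thus $P(z)\approx d^{d/2}\ell^{1-d}e^{-S(z)}$, and \eqref{eq:goal} follows from
\eqref{eq:P0size}.
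\end{proof}

\subsection{The best positivity constant}

\begin{corollary}[Minimum of the density]\label{cor:min}
Let $\Sigma=\frac12\sum_i\log\bigl(1+(\lambda_i-\lambda_d)/d\bigr)$. Uniformly in $d$, $D$ and
$y$,
\begin{align*}
\log\rho_D(y)&=\lambda_d-S(Dy)+\Sigma+O(d\log2\kappa),\\
\log\min_{\Sph}\rho_D&=\lambda_d-\lambda_1\int_0^{\pi/2}\sqrt{\Lambda+\cos^2\theta}\,\dd\theta
+\Sigma+O(d\log2\kappa).
\end{align*}
\end{corollary}

\begin{proof}
By the monotonicity properties of $j$,
\[
\pi_D(y)=\kappa^{O(d)}e^{\ell-|Dy|}\Big/\int e^{\ell-|Dy'|}\,\sigma(\dd y').
\]
The exponent $|Dy|-\ell=\sum_i(\lambda_i^2-\ell^2)y_i^2/(|Dy|+\ell)$ is within a factor $\kappa$
of $\sum_i(\lambda_i-\ell)y_i^2$. For the first formula it therefore suffices to show that, for
$b_i\ge0$ with $b_d=0$,
\[
I:=\int e^{-\sum_ib_iy_i^2}\dd\sigma=e^{O(d)}\prod_i(1+b_i/d)^{-1/2}.
\]
If $Z$ is a standard Gaussian vector, the product equals $\mathbb E\,e^{-\sum b_iZ_i^2/(2d)}$.
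This is at least $I\,\mathbb P(|Z|^2\le2d)\ge I/2$. Conversely, under $\sigma$ the vector
$(y_1,\dots,y_{d-1})$ has density at least $2/|\Sph|\ge e^{-Cd}d^{d/2}$ on the unit ball. This
ball contains the box $|y_i|\le(d+b_i)^{-1/2}$, $i<d$, on which the integrand is at least
$e^{-d}$. Integrating over the box gives the lower bound on $I$.

The second formula follows because $\max_yS(Dy)=\lambda_1E$ by Proposition~\ref{prop:elem}.
\end{proof}

\begin{remark}
The corollary describes the degeneration of $\mu_D$ as $D$ becomes singular. For
$D=\diag(1,\dots,1,\varepsilon)$ with $0<\varepsilon\le1$, \eqref{eq:slice} gives
$\sqrt\Lambda=\pi/(2\varepsilon)+O(d)$. Hence, in every dimension,
\[
\log\min\rho_D=-\frac{\pi^2}{4\varepsilon}+O\Bigl(d\log\frac2\varepsilon\Bigr).
\]
It also covers low temperatures. For fixed $D$ and $\beta\to\infty$, the minimum of
$\rho_{\beta D}$ is of exact order $\beta^{k/2}e^{-\beta(\lambda_1-\lambda_d)}$, where $k$ is
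the number of eigenvalues larger than $\lambda_d$.
\end{remark}

\section{Optimality of the error term}\label{sec:optimal}

One might hope to replace the logarithmic error in Theorem~\ref{thm:main} by an elementary
prefactor. We show that this is impossible. In this section, constants may depend on $d$ and on
a parameter $c>0$. Let $\Lambda_0(c)$ and $\Lambda_1(c)$ be the first Dirichlet eigenvalues of
$-\Delta$ and of $-\Delta+|x|^2/16$ in the ball of radius $2\sqrt c$ in $\bbR^{d-1}$.

\begin{theorem}[A continuum of exponents]\label{thm:opt}
Fix $d\ge2$ and $c>0$, and let $D=\diag(\lambda,\sqrt{c\lambda},\dots,\sqrt{c\lambda})$. As
$\lambda\to\infty$,
\[
\log\frac{\rho_D(e_1)}{\pi_D(e_1)}+S(De_1)-|De_1|=(\vartheta(c)+o(1))\log\kappa,\qquad
\vartheta=\frac{d-1}2-2(\Lambda_1-\Lambda_0).
\]
The function $\vartheta$ takes every value in $\bigl(0,\frac{d-1}2\bigr)$.
\end{theorem}

\begin{proof}
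The function $\vartheta$ is continuous. It tends to $(d-1)/2$ as $c\to0$, because
$0\le\Lambda_1-\Lambda_0\le c/4$. It tends to $0$ as $c\to\infty$, because $\Lambda_0\to0$ and
$\Lambda_1\to(d-1)/4$. This proves the last claim.

Let $z=\lambda e_1$. By \eqref{eq:slice}, $\Lambda=(4\Lambda_0+o(1))/\lambda$. Since
$E-1\sim\frac14\Lambda\log(1/\Lambda)$ as $\Lambda\to0$, we get
$S(z)-\lambda=(\Lambda_0+o(1))\log\lambda$. Also $\kappa^2=\lambda/c$. By
Proposition~\ref{prop:half}, it remains to prove
\begin{equation}\label{eq:power}
P(z)/P_0(z)=\lambda^{-\nu(c)+o(1)},\qquad \nu=\Lambda_1-\tfrac{d-1}4 .
\end{equation}
Here $\nu(c)$ is the first Dirichlet eigenvalue, in the ball of radius $2\sqrt c$, of the
Ornstein--Uhlenbeck operator $-\Delta+\frac12x\cdot\nabla$. Its connection with square-root
boundaries goes back to \citet{breiman1967}.

Near $z$, the domain $\Omega$ converges smoothly to a paraboloid. Put $x=z-e_1$. By the boundary
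Harnack principle, $P(z)$ is comparable to $G(x)$, uniformly for large $\lambda$. Also $P_0(z)$
is comparable to $\Gamma(x)$. The ratio $G(x)/\Gamma(x)$ is the mean of $\Theta_T(x,0)$ under
the probability density proportional to $e^{-T}\gamma_T(x)$. For fixed small $\varepsilon>0$,
the set $|2T/\lambda-1|>\varepsilon$ has exponentially small mass as $\lambda\to\infty$. So we
may fix $T$ with $|2T/\lambda-1|\le\varepsilon$. Let $\beta$ and $\beta'$ be independent
Brownian bridges from $0$ to $0$ of duration $T$, in $\bbR$ and in $\bbR^{d-1}$. Then
\[
\Theta_T(x,0)=\mathbb P\bigl(|\beta'_t|^2<c\,Y_t(2-Y_t/\lambda)\text{ for all }t\le T\bigr),
\qquad Y_t=1+(\lambda-1)t/T+\beta_t .
\]

On $[0,T/2]$, the laws of the bridges have bounded densities with respect to Wiener measure.
Outside an event whose probability decays faster than any power of $\lambda$, we have
$Y_t\le2(1+C\varepsilon)t$ on $[\lambda^\varepsilon,T/2]$. Survival then requires
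$|\beta'_t|^2<4c_+t$ on this interval, where $c_+=(1+C\varepsilon)c$. For a Brownian motion
$W$, the process $t^{-1/2}W_t$ is a stationary Ornstein--Uhlenbeck process in the time
$\log t$. Hence $\Theta_T(x,0)\le\lambda^{-(1-\varepsilon)\nu(c_+)+o(1)}$.

Conversely, by Anderson's inequality, the event that $|\beta_t|\le\frac12+\varepsilon t$ for all
$t\le T$ has probability bounded below independently of $\lambda$. Put
$t_1=\varepsilon\lambda$ and $c_-=(1-C\varepsilon)c$. On this event, survival is implied by
\[
|\beta'_t|^2<4c_-(t+\tfrac14)\ \text{ on }[0,t_1],\qquad
|\beta'_t|^2<ct_1/2\ \text{ on }[t_1,T].
\]
By Anderson's inequality we may replace $\beta'$ by $W$. The process $(t+\frac14)^{-1/2}W_t$ is
an Ornstein--Uhlenbeck process started at $0$, in the time $\log(4t+1)$. By the eigenfunction
expansion, the first condition holds together with $|W_{t_1}|^2\le ct_1/8$ with probability
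$\lambda^{-\nu(c_-)+o(1)}$. Since $T\le t_1/\varepsilon$, the second condition then costs a
factor independent of $\lambda$. Letting $\varepsilon\downarrow0$ proves \eqref{eq:power}.
\end{proof}

\begin{corollary}[No algebraic prefactor]
The error in Theorem~\ref{thm:main} has the optimal order in $d$ and in $|Dy|/\lambda_d$.
Moreover, for no $d\ge2$ is there a positive semialgebraic function $F(D,y)$ such that
$\rho_D(y)$ is comparable to $F(D,y)\,\pi_D(y)\,e^{|Dy|-S(Dy)}$ uniformly in $D$ and $y$.
\end{corollary}

\begin{proof}
In Theorem~\ref{thm:opt} we have $|De_1|/\lambda_d=\kappa$. For the first claim, choose $c$ with
$\vartheta(c)=(d-1)/4$. For the second, choose $c$ with $\vartheta(c)$ irrational. Along the
corresponding family, $F(D,e_1)$ is a positive semialgebraic function of $\kappa$. It is
therefore asymptotic to a multiple of a rational power of $\kappa$, which contradicts
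Theorem~\ref{thm:opt}.
\end{proof}

\begin{remark}
We do not determine the non-algebraic prefactor that would give $\rho_D$ up to factors depending
only on $d$. When $\kappa$ is bounded, Theorem~\ref{thm:main} gives $\rho_D$ up to a factor
$e^{O(d)}$, uniformly in the size of $D$, and we do not resolve it on a finer scale.
\end{remark}

\end{document}
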